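\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Quasiconformal $p$-harmonic maps at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge2$, $p\in(1,\infty)\setminus\{2\}$ and $K>1$ we construct a $K$-quasiconformal $p$-harmonic self-map of the unit ball of $\R^n$ that is not Lipschitz, and another one whose inverse is not Lipschitz. Thus Pavlovi\'c's theorem holds only for $p=2$. This applies both to the $p$-Laplace system and to maps with $p$-harmonic coordinates. In contrast, Smirnov's theorem holds for all $p$: a quasiconformal $p$-harmonic map of the disc onto a rectifiable Jordan domain has absolutely continuous boundary values.
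\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $f\in W^{1,n}_{\rm loc}$ between domains of $\R^n$ is $K$-quasiconformal if the operator norm of its differential satisfies $\|Df\|^n\le K\det Df$ almost everywhere, see \cite{AIM} for the planar theory. Quasiconformal self-maps of the unit ball $\BB^n$ are in general only H\"older continuous, and in the plane their boundary values may be singular \cite{BA}. Harmonicity removes both defects. Pavlovi\'c \cite{P} showed that harmonic quasiconformal self-maps of the disc $\D$ are bi-Lipschitz. The Lipschitz estimate holds in all dimensions by the work of Kalaj \cite{K13} and of Astala and Manojlovi\'c \cite{AM}. Kalaj and Saksman \cite{KS} allowed a Laplacian in $L^q$, $q>n$, and Gjokaj and Kalaj \cite{GK} recently treated harmonic maps between arbitrary $C^{1,\alpha}$-domains. In all these results the principal part of the equation is linear.

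We consider the problem of extending this theory to the $p$-Laplacian, $1<p<\infty$. Two notions of a $p$-harmonic map $f=(f^1,\dots,f^n)\in W^{1,p}_{\rm loc}$ are in use, given by the coupled and the uncoupled system
\begin{align}
\dv\big(|Df|^{p-2}\nabla f^j\big)&=0,\qquad j=1,\dots,n,\tag{C}\\
\dv\big(|\nabla f^j|^{p-2}\nabla f^j\big)&=0,\qquad j=1,\dots,n.\tag{U}
\end{align}
Here $|\cdot|$ is the Hilbert--Schmidt norm. The Rad\'o--Kneser--Choquet theorem has been extended to both systems \cite{AS,IKO}, and (C) with $p=n$ is the conformally invariant substitute for the planar Laplace equation \cite{IO}. Mateljevi\'c and Vuorinen \cite{MV} proposed the $p$-Laplacian as a direction in which to generalise the theory of harmonic quasiconformal maps. They proved that a quasiconformal solution of (U) that maps the upper half-space onto itself and fixes $\infty$ is bi-Lipschitz, for all $n$ and $p$. To our knowledge the case of the ball has remained undecided for every $p\ne2$, for both systems. The answer is negative.

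\begin{theorem}\label{th:1}
Let $n\ge2$, $1<p<\infty$, $p\ne2$ and $K>1$, and fix one of the systems {\rm(C)}, {\rm(U)}. There are $x_0\in\partial\BB^n$, $\theta\in(0,1)$, $C<\infty$ and $K$-quasiconformal diffeomorphisms $f_1,f_2$ of $\BB^n$ onto itself that solve the system, fix $x_0$, and satisfy
\[
|f_1(x)-x_0|\ge C^{-1}|x-x_0|^{1-\theta},\qquad |f_2(x)-x_0|\le C|x-x_0|^{1+\theta}
\]
for all $x\in\BB^n$. In particular, neither $f_1$ nor $f_2^{-1}$ is Lipschitz.
\end{theorem}

\noindent Together with \cite{P,K13,AM} this gives:

\begin{corollary}
Let $n\ge2$ and $1<p<\infty$. All quasiconformal $p$-harmonic self-maps of $\BB^n$, in either sense, are Lipschitz if and only if $p=2$.
\end{corollary}

The proof occupies Sections \ref{se:steer} and \ref{se:waves}. We slide the boundary values along the sphere, on smaller and smaller scales around $x_0$. To first order such a perturbation moves the matrix $A=Df(x_0)$ in the direction of a certain linear space $\cD_A$. For $p=2$ these spaces are tangent to the level sets of the normal derivative of the normal component. For $p\neq2$ one can travel along them from $A$ to a proper multiple of $A$ while staying almost conformal. The last step rests on the classical principle behind Chow's theorem \cite{Ch}. Superposing boundary perturbations on many scales in order to exploit the nonlinearity of the $p$-Laplacian is an idea of Wolff \cite{W}.

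We then turn to the theorem of F. and M. Riesz and Smirnov, by which a conformal map of $\D$ onto a rectifiable Jordan domain is absolutely continuous on the unit circle $\T$. It is known for harmonic quasiconformal maps, see \cite{KMM}, and more generally for quasiconformal maps with $\Delta f\in L^q(\D)$, $q>1$, see \cite{KS}. This theorem does extend.

\begin{theorem}\label{th:2}
Let $1<p<\infty$, and let $f$ be a quasiconformal map of $\D$ onto a Jordan domain with rectifiable boundary. If $f$ solves {\rm(C)} or {\rm(U)}, then $f|_\T$ is absolutely continuous.
\end{theorem}

For $p\ne2$ the reason is different from the one in the linear case, and the coefficients need no regularity at all.

\begin{theorem}\label{th:3}
Let $1<p<\infty$, $p\ne2$, and let $f\in W^{1,p}_{\rm loc}$ be a quasiconformal map of $\D$ onto a Jordan domain $\Omega$ with rectifiable boundary. Assume that there is $M\ge1$, and for each unit vector $e\in\R^2$ a measurable vector field $X_e$ on $\D$, such that $\dv X_e=0$ in the sense of distributions and
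\begin{equation}\label{eq:flux}
|X_e|\le M|Df|^{p-1},\qquad X_e\cdot\nabla(e\cdot f)\ge M^{-1}|Df|^p\qquad\text{a.e.}
\end{equation}
Then $f|_\T$ is absolutely continuous. The statement is false for $p=2$.
\end{theorem}

\noindent Theorems \ref{th:2} and \ref{th:3} are proved in Section \ref{se:smirnov}. Some questions that we leave open are recorded at the ends of Sections \ref{se:waves} and \ref{se:smirnov}.

\section{Proof of Theorem \ref{th:1}: steering the differential at a boundary point}\label{se:steer}

We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Points are denoted by $x=(x',x_n)$, and $\R^{n-1}$ is identified with $\R^{n-1}\times\{0\}$. The products $v\cdot w$ of vectors and $A:H$ of matrices are bilinear, also for complex entries.

Applying the same isometry in the source and in the target, we replace $\BB^n$ by $B=B(e_n,1)$ and take $x_0=0$. This leaves (C) unchanged. System (U) now says that the functions $\tau_j\cdot f$ are $p$-harmonic, where $\tau_1,\dots,\tau_n$ is an orthonormal basis that we are free to choose. We choose it so that
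\begin{equation}\label{eq:basis}
\tau_1=\tfrac{\sqrt3}2e_1+\tfrac12e_n,\qquad \tau_2=-\tfrac12e_1+\tfrac{\sqrt3}2e_n.
\end{equation}
For an invertible matrix $A$ define the constant coefficient operator $L_Aw=\ba(A)D^2w$ by
\begin{equation}\label{eq:LC}
L_Aw=\Delta w+\kappa A\nabla(A:Dw),\qquad \kappa=\frac{p-2}{|A|^2},
\end{equation}
in case (C), and by
\begin{equation}\label{eq:LU}
\tau_j\cdot L_Aw=\Big(\Delta+\frac{p-2}{|q_j|^2}(q_j\cdot\nabla)^2\Big)(\tau_j\cdot w),\qquad q_j=A^T\tau_j,
\end{equation}
in case (U). A $C^2$-map with invertible differential solves the system exactly when $\ba(Df)D^2f=0$. The coefficients $\ba$ are smooth and homogeneous of degree zero. Each $L_A$ is the Euler--Lagrange operator of a quadratic form that is bounded below by $\min(1,p-1)|Dw|^2$. Hence the Dirichlet problem for $L_A$ in $B$ is uniquely solvable, with the usual estimates, in $W^{2,q}$ for $1<q<\infty$ and in $C^{2,1/2}$, and the local Schauder estimates hold up to the boundary \cite{ADN}.

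We first look at the half-space $\HH=\{x_n>0\}$. For $\xi\in\R^{n-1}\setminus\{0\}$ and $v\in\C^{n-1}$ the equation $L_Aw=0$ has exactly one bounded solution of the form
\[
w_{\xi,v}(x)=e^{i\xi\cdot x'}W(x_n),\qquad W(0)=v.
\]
This \emph{plane wave} decays exponentially and depends continuously on $A$ and $\xi$. Put
\[
\cT=\{\varphi\in C_c^\infty(\R^{n-1},\R^{n-1}):\varphi(0)=0\}.
\]
For $\varphi\in\cT$, Fourier superposition of plane waves gives a bounded solution $w\in C^\infty(\overline\HH)$ of $L_Aw=0$ with boundary values $\varphi$. It is the only solution with these boundary values and with growth $O(|x|^{1/2})$ at infinity. Indeed, by the Schauder estimates the gradient of the difference of two such solutions is $O(R^{-1/2})$ on $\HH\cap B(0,R)$. We define
\[
\Lambda_A\varphi=Dw(0),\qquad \cD_A=\Lambda_A\cT .
\]
Then $\Lambda_A\varphi$ is continuous in $A$, and $\cD_A$ is a linear subspace of
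\[
\cM=\{H\in\R^{n\times n}:H_{nj}=0\text{ for }j<n\}.
\]
We also write $\cM_1=\{H\in\cM:H_{nn}=1\}$.

\begin{lemma}\label{le:span}
The space $\cD_A$ is spanned by the matrices $\re Dw_{\xi,v}(0)$, where $|\xi|=1$ and $v\in\C^{n-1}$.
\end{lemma}

\begin{proof}
By construction $\cD_A$ is contained in this span. Conversely, let $\ell$ be a linear functional on $\cM$ that vanishes on $\cD_A$, and extend it complex linearly. Then $\ell(Dw_{\xi,v}(0))=\sigma(\xi)\cdot v$, where $\sigma$ is continuous and positively homogeneous of degree one. For test functions $\varphi$ we have $\int\sigma\cdot\widehat\varphi\,d\xi=0$ whenever $\int\widehat\varphi\,d\xi=0$. Thus $\sigma$ is constant, and so it vanishes.
\end{proof}

We reduce Theorem \ref{th:1} to two properties of these spaces.

\begin{proposition}\label{pr:steer}
The conclusion of Theorem \ref{th:1} holds provided that
\begin{itemize}
\item[(i)] $\cD_I+\R I=\cM$;
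\item[(ii)] every neighbourhood of $I$ in $\cM_1$ contains a smooth $1$-periodic curve $\Gamma$, possibly constant, such that
\begin{equation}\label{eq:path}
\Gamma'(t)+\gamma(t)\Gamma(t)=\Lambda_{\Gamma(t)}\phi_t\qquad\text{for all }t.
\end{equation}
Here $\gamma$ is continuous and $1$-periodic with $\int_0^1\gamma\,dt\ne0$, and $(\phi_t)$ is a bounded family in a finite dimensional subspace of $\cT$.
\end{itemize}
\end{proposition}

For the proof we need a linear estimate that is uniform in the scale. Let $0<r\le1$. For $x\in\overline B$ put $\rho=\rho(x)=r+|x|$ and $B_x=\overline B\cap B(x,\rho/2)$, and set
\[
\langle g\rangle_r(x)=\sup_{B_x}|g|+\rho^{1/2}[g]_{C^{1/2}(B_x)}.
\]
This quantity is submultiplicative in $g$ and nondecreasing in $r$. For $g\in C^{1/2}(\overline B)$, and for $h\in C^{2,1/2}(\overline B)$ with $h(0)=0$, define
\[
\|g\|_{Y_r}=\sup_x\frac{\rho^{3/2}}{r^{1/2}}\langle g\rangle_r,\qquad
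\|h\|_{X_r}=\sup_x\frac{\rho^{1/2}}{r^{1/2}}\big(\langle Dh\rangle_r+\rho\langle D^2h\rangle_r\big).
\]
Note that $|h(x)|\le2\|h\|_{X_r}(r|x|)^{1/2}$. Let $Tg$ denote the solution of $L_Ih=g$ that vanishes on $\partial B$.

\begin{lemma}\label{le:lin}
We have $\|Tg\|_{X_r}\le C(n,p)\|g\|_{Y_r}$ for $0<r\le1$.
\end{lemma}

\begin{proof}
Let $\|g\|_{Y_r}=1$, so that $|g(y)|\le r^{1/2}|y|^{-3/2}$. Given $s>0$, let $g_1$ be the product of $g$ and the indicator function of $B(0,s)$, and let $g_2=g-g_1$. Then
\[
\|g_1\|_{L^{4n/7}}\lesssim r^{1/2}s^{1/4},\qquad \|g_2\|_{L^{4n/5}}\lesssim r^{1/2}s^{-1/4},
\]
and both exponents exceed $1$. We have $W^{2,4n/7}\subset C^{1/4}$ and $W^{2,4n/5}\subset C^{3/4}$, and $Tg_1$, $Tg_2$ vanish at $0\in\partial B$. Therefore $|Tg(y)|\lesssim(rs)^{1/2}$ for $|y|\le s$. Now take $s=2\rho(x)$ and apply the scaled Schauder estimate in $B\cap B(x,3\rho(x)/4)$.
\end{proof}

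\begin{proof}[Proof of Proposition \ref{pr:steer}]
\emph{Step 1: the parameters.} By (i) and continuity, there is a finite dimensional space $\cT_0\subset\cT$ such that for $A\in\cM$ close to $I$ every $H\in\cM$ can be written as
\begin{equation}\label{eq:split}
H=\Lambda_A\varphi+sA,\qquad\varphi\in\cT_0,\quad s\in\R,\quad|\varphi|+|s|\lesssim|H|.
\end{equation}
Fix $\varepsilon=\varepsilon(n,p,K)>0$ so small that this holds for $|A-I|\le\varepsilon$; two more smallness conditions on $\varepsilon$ appear in Steps 3 and 6. Take a curve as in (ii) with $|\Gamma-I|\le\varepsilon$. Reversing it changes the sign of $\overline\gamma=\int_0^1\gamma\,dt$, so that both signs are available. On $[0,1]$ we replace $\Gamma$ by the segment from $I$ to $\Gamma(1)$, and we use \eqref{eq:split} to redefine $\gamma$ and $\phi_t$ on $[0,1)$. Then \eqref{eq:path} holds for all $t\ge0$ with the right derivative. We enlarge $\cT_0$ so that it contains all $\phi_t$. Since $\Lambda_A$ is invariant under $\varphi\mapsto R^{-1}\varphi(R\,\cdot)$, we may assume that the functions of $\cT_0$ are supported in the unit ball.

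Below $C_0\geq1$ is a constant depending on these data, and $\delta$ is a small number, chosen last, such that $1/\delta$ is an integer. Put $t_k=k\delta$ and $r_k=16^{-k}\delta$. We construct solutions
\[
F_k={\rm id}+h_0+\dots+h_{k-1}\in C^{2,1/2}(\overline B)
\]
of the system with the following boundary values. The lower half of $\partial B$ is the graph of $\beta(x')=1-\sqrt{1-|x'|^2}$. On the cap $|x'|\le r_0$ of this graph
\[
F_k(x',\beta(x'))=\big(G_k(x'),\beta(G_k(x'))\big),\qquad
G_k(x')=x'+\delta\sum_{j<k}\lambda_jr_j\varphi_j(x'/r_j),
\]
where $\varphi_j\in\cT_0$, and on the rest of $\partial B$ the map $F_k$ is the identity. Thus $F_k$ maps $\partial B$ into itself and fixes $0$, so that $A_k=DF_k(0)\in\cM$. The numbers $\lambda_k$ and the errors $E_k$ are defined by
\[
\lambda_k=(A_k)_{nn},\qquad A_k=\lambda_k\big(\Gamma(t_k)+E_k\big).
\]
The function $\varphi_k$ is chosen so as to follow $\Gamma$ and to correct the current error. Namely, by \eqref{eq:split} we write
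\begin{equation}\label{eq:feedback}
E_k/\delta=\Lambda_{\Gamma(t_k)}\widetilde\varphi_k+s_k\Gamma(t_k),\qquad\text{and set}\qquad\varphi_k=\phi_{t_k}-\widetilde\varphi_k.
\end{equation}
We have $\lambda_0=1$ and $E_0=0$. The induction hypothesis at step $k$ is that
\begin{equation}\label{eq:ind}
\|h_j\|_{X_{r_j}}\le C_0\delta\lambda_j,\qquad\tfrac12\le\lambda_{j+1}/\lambda_j\le2,\qquad|E_{j+1}|\le\delta\qquad\text{for }j<k.
\end{equation}
In particular $\varphi_0,\dots,\varphi_k$ lie in a bounded subset of $\cT_0$ that does not depend on $C_0$, $\delta$ or $k$. In Steps 2--5 we assume \eqref{eq:ind} and write $r=r_k$.

\smallskip
\emph{Step 2: the map is almost affine on each scale.} Let $x\in\overline B$, $\rho=r+|x|$, and let $j\le k$ be the least index with $r_j\le\rho$. We claim that if $\|h\|_{X_r}\le C_0\delta\lambda_k$, then $F=F_k+h$ satisfies
\begin{equation}\label{eq:affine}
\langle DF-A_j\rangle_r(x)+\rho\langle D^2F\rangle_r(x)\le C(n)C_0\delta\lambda_j.
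\end{equation}
Writing $h_k=h$ for the moment, we have
\[
DF-A_j=\sum_{l<j}\big(Dh_l-Dh_l(0)\big)+\sum_{j\le l\le k}Dh_l.
\]
For $l<j$ we use that $\langle D^2h_l\rangle_r\le C_0\delta\lambda_l/r_l$ everywhere, and that $\rho<r_{j-1}$. The contribution of $h_l$ to the left side of \eqref{eq:affine} is therefore $\lesssim C_0\delta\lambda_l\rho/r_l\lesssim C_0\delta\lambda_j8^{l-j}$. For $l\ge j$ the contribution is at most $C_0\delta\lambda_l(r_l/\rho)^{1/2}\le C_0\delta\lambda_j2^{j-l}$. Summation gives \eqref{eq:affine}. For small $\delta$ it follows that
\begin{equation}\label{eq:cone}
|DF-\lambda_jI|\le2\varepsilon\lambda_j\qquad\text{on }B_x.
\end{equation}

\smallskip
\emph{Step 3: construction of $h_k$.} Fix a smooth function $\chi$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The boundary values required of $h_k$ are those of
\[
\eta(x)=\chi(x_n/r)\big(G_{k+1}-G_k,\ \beta\circ G_{k+1}-\beta\circ G_k\big)(x').
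\]
The $C^3$-norm of $G_k(r\,\cdot)$ on the unit ball is $\lesssim\lambda_kr\le\delta$. Indeed, $G_k(0)=0$, the matrix $DG_k(0)$ is a block of $A_k$, and the second and third derivatives of $G_k(r\,\cdot)$ are $\lesssim\sum_{j<k}\lambda_jr^2/r_j\lesssim\lambda_kr$. As $\nabla\beta(0)=0$, we obtain
\begin{equation}\label{eq:eta}
\frac{\eta(rx)}{\delta\lambda_kr}=\chi(x_n)\varphi_k(x')+O(\delta)\qquad\text{in }C^3.
\end{equation}
Moreover, $\eta(0)=0$ and $\eta$ vanishes on $\overline B\setminus B(0,3r)$. By Lemma \ref{le:lin} we can thus fix $C_0$, independently of $\delta$ and $k$, so that $\|\eta-TL_I\eta\|_{X_r}\le\frac12C_0\delta\lambda_k$.

Our system reads $L_IF=\cN(F)$, where $\cN(F)=(\ba(I)-\ba(DF))D^2F$. So we look for a fixed point of
\[
h\mapsto\eta-TL_I\eta+T\big(\cN(F_k+h)-\cN(F_k)\big)
\]
in the ball $\|h\|_{X_r}\le C_0\delta\lambda_k$. The derivative of $\cN$ at $F=F_k+h$ in the direction $u$ is
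\[
\big(\ba(I)-\ba(DF)\big)D^2u-\big(\ba'(DF)Du\big)D^2F.
\]
By \eqref{eq:affine}, \eqref{eq:cone} and the homogeneity of $\ba$,
\[
\langle\ba(I)-\ba(DF)\rangle_r\lesssim\varepsilon+C_0\delta,\qquad
\langle\ba'(DF)\rangle_r\langle D^2F\rangle_r\lesssim C_0\delta/\rho,
\]
with constants depending only on $n$ and $p$. Integrating along segments and using Lemma \ref{le:lin}, we see that our map has Lipschitz constant at most $C(n,p)(\varepsilon+C_0\delta)$ in $X_r$. This is at most $1/2$ when $\varepsilon$, and then $\delta$, are small. The map is then a contraction of the ball into itself, and we let $h_k$ be its fixed point.

\smallskip
\emph{Step 4: the new differential.} We claim that
\begin{equation}\label{eq:step}
Dh_k(0)=\delta\lambda_k\big(\Lambda_{\Gamma(t_k)}\varphi_k+o(1)\big).
\end{equation}
Here and below $o(1)$ tends to zero with $\delta$, uniformly over all $k$ for which \eqref{eq:ind} holds. By compactness it suffices to consider a sequence of pairs $(\delta,k)$ with $\delta\to0$, $\Gamma(t_k)\to A$ and $\varphi_k\to\varphi$. The balls $r^{-1}B$ exhaust $\HH$. The functions $h_k(rx)/(\delta\lambda_kr)$ are bounded by $2C_0|x|^{1/2}$, and are bounded in $C^{2,1/2}$ on bounded subsets of $r^{-1}\overline B$. A subsequence converges, with two derivatives and up to the boundary, to a function $w$ on $\overline\HH$. By \eqref{eq:eta} its boundary values are $\varphi$.

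For fixed $R$ and $|x|\le Rr$ the difference $k-j$ in \eqref{eq:affine} is bounded. On this set, therefore, $D^2F_k=O(\delta\lambda_k/r)$, and both $DF_k/\lambda_k$ and $DF_{k+1}/\lambda_k$ tend to $A$. Subtracting the equations for $F_k$ and $F_{k+1}$ gives
\[
\ba(DF_{k+1})D^2h_k=\big(\ba(DF_k)-\ba(DF_{k+1})\big)D^2F_k=O(\delta^2\lambda_k/r)
\]
there. Hence $L_Aw=0$. By uniqueness $Dw(0)=\Lambda_A\varphi$, and \eqref{eq:step} follows.

\smallskip
\emph{Step 5: closing the induction.} From \eqref{eq:path}, \eqref{eq:feedback} and \eqref{eq:step} we get
\begin{align*}
A_{k+1}/\lambda_k&=\big(1+\delta\gamma(t_k)+\delta s_k\big)\Gamma(t_k)+\delta\Gamma'(t_k)+o(\delta)\\
&=\big(1+\delta\gamma(t_k)+\delta s_k\big)\Gamma(t_{k+1})+o(\delta).
\end{align*}
Thus $\lambda_{k+1}/\lambda_k=1+O(\delta)$ and $E_{k+1}=o(\delta)$, so that for small $\delta$ the hypothesis \eqref{eq:ind} holds for all $k$. Since $E_k=o(\delta)$ for all $k$, we also have $s_k=o(1)$, and hence
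\[
\log(\lambda_{k+1}/\lambda_k)=\delta\gamma(t_k)+o(\delta).
\]
While $t_k$ runs from one positive integer to the next, $\log\lambda_k$ therefore changes by $\overline\gamma+o(1)$. We now fix $\delta$ small enough, and obtain $\theta\in(0,1)$ such that for all $k$
\begin{equation}\label{eq:growth}
\lambda_k\gtrsim r_k^{-\theta}\quad\text{if }\overline\gamma>0,\qquad\qquad\lambda_k\lesssim r_k^{\theta}\quad\text{if }\overline\gamma<0.
\end{equation}

\smallskip
\emph{Step 6: the limit.} Since $\lambda_kr_k^{1/2}\le2^{-k}$, the maps $F_k$ converge uniformly on $\overline B$, and in $C^2$ away from $0$, to a map $f$. By \eqref{eq:cone},
\[
|Df(x)-\lambda_{j(|x|)}I|\le2\varepsilon\lambda_{j(|x|)}\qquad\text{for }x\ne0,
\]
where $j(s)$ is the least index with $r_j\le s$. So $f$ solves the system, and it is smooth in $B$ by elliptic regularity. The symmetric part of $Df$ is positive definite and $\overline B$ is convex, whence $f$ is injective on $\overline B$. As $f$ embeds the sphere $\partial B$ into itself, $f(\partial B)=\partial B$ and $f(B)=B$. For small $\varepsilon$ the map $f$ is $K$-quasiconformal. Finally, integration along the segment $[0,x]$ gives
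\[
|f(x)|\approx\int_0^{|x|}\lambda_{j(s)}\,ds.
\]
By \eqref{eq:growth} the two signs of $\overline\gamma$ yield the maps $f_1$ and $f_2$.
\end{proof}

\section{End of the proof of Theorem \ref{th:1}: the plane waves}\label{se:waves}

It remains to verify (i) and (ii) for $p\ne2$. We begin by computing the plane wave $w=w_{\xi,v}$ for $|\xi|=1$. Its differential at the origin is
\[
Dw(0)=i\,v\otimes\xi+W'(0)\otimes e_n.
\]

In case (C) put $\psi=\kappa A:Dw$. By \eqref{eq:LC} we have $\Delta w=-A\nabla\psi$, and hence $\Delta\psi+\kappa A^TA:D^2\psi=0$. Thus $\psi=ze^{i\zeta\cdot x}$ for some $z\in\C$, where $\zeta=(\xi,\mu)$ is determined by
\begin{equation}\label{eq:char}
1+\mu^2+\kappa\,A\zeta\cdot A\zeta=0,\qquad\im\mu>0.
\end{equation}
The bounded function $U=W'+W$ solves $U'-U=-ize^{i\mu x_n}A\zeta$. It follows that
\begin{equation}\label{eq:waveC}
W'(0)+v=-\frac z{\mu+i}A\zeta,\qquad z=\kappa A:Dw(0).
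\end{equation}

In case (U) the equations \eqref{eq:LU} are scalar, and
\begin{equation}\label{eq:waveU}
w=\sum_j(\tau_j\cdot v)e^{i\zeta_j\cdot x}\tau_j,\qquad
|q_j|^2(1+\mu_j^2)+(p-2)(q_j\cdot\zeta_j)^2=0,
\end{equation}
where $\zeta_j=(\xi,\mu_j)$ and $\im\mu_j>0$.

\begin{lemma}\label{le:space}
Conditions {\rm(i)} and {\rm(ii)} hold for both systems if $n\ge3$ and $p\ne2$.
\end{lemma}

\begin{proof}
For (ii) it is enough to find $A\in\cM_1$ arbitrarily close to $I$ with $\cD_A=\cM$, since we may then take $\Gamma\equiv A$ and $\gamma\equiv1$. Every linear functional on $\cM$ has the form $\ell(H)=S:H+d\cdot He_n$, where $d=(d',d_n)\in\R^n$ and $S$ is a real matrix whose last row and column vanish. By Lemma \ref{le:span}, $\ell$ annihilates $\cD_A$ if and only if
\begin{equation}\label{eq:ann}
i\,v\cdot S\xi+d\cdot W'(0)=0\qquad\text{for all }v,\xi\in\R^{n-1},\ |\xi|=1.
\end{equation}

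Consider (C) with $A={\rm diag}(a_1,\dots,a_{n-1},1)$ close to $I$. Then $\mu=i\nu$, and \eqref{eq:char}, \eqref{eq:waveC} give
\[
\nu^2=\frac{1+\kappa|A\xi|^2}{1+\kappa},\qquad
W'(0)=-v-\frac{\kappa\,(v\cdot A\xi)}{1+(1+\kappa)\nu}\,(A\xi+i\nu e_n).
\]
The real part of \eqref{eq:ann} shows that $d'$ is a multiple of $A\xi$ for every $\xi$. Hence $d'=0$, because $n\ge3$. The imaginary part reads
\[
A^{-1}S\xi=\frac{d_n\kappa\nu}{1+(1+\kappa)\nu}\,\xi.
\]
Every $\xi$ is thus an eigenvector of $A^{-1}S$, and so the eigenvalue does not depend on $\xi$. If $a_1\ne a_2$, then $\nu$ is not constant, since $\kappa\neq0$. This forces $d_n=0$ and $S=0$, that is, $\cD_A=\cM$. If $A=I$, then $\nu=1$ and $\kappa=(p-2)/n$, the functional $\ell$ is determined by $d_n$, and
\[
\ell(I)=d_n\Big(1+\frac{(n-1)\kappa}{2+\kappa}\Big)=\frac{p\,d_n}{2+\kappa}.
\]
So no nonzero functional annihilates both $\cD_I$ and $I$, which is (i).

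For (U) we show that $\cD_I=\cM$, which gives both conditions. With $N_j=\tau_j\cdot e_n$ we get from \eqref{eq:waveU}
\[
\nu_j(\xi):=\im\mu_j=\frac{\sqrt{1+(p-2)\big(N_j^2+(\tau_j\cdot\xi)^2\big)}}{1+(p-2)N_j^2}.
\]
The real part of \eqref{eq:ann} says that $\sum_j\nu_j(\xi)(d\cdot\tau_j)\tau_j$ is a multiple of $e_n$. If $d\ne0$, this multiple is nonzero. As $N_1N_2\ne0$, the ratio $\nu_1/\nu_2$ is then independent of $\xi$. But by \eqref{eq:basis} the square roots for $j=1,2$ are equal when $\xi=e_1$ and different when $\xi=e_2$. Hence $d=0$, and then $S=0$.
\end{proof}

In the plane $\cD_A$ is never all of $\cM$, and we have to use nonconstant loops.

\begin{lemma}\label{le:plane}
Conditions {\rm(i)} and {\rm(ii)} hold for both systems if $n=2$ and $p\ne2$.
\end{lemma}

\begin{proof}
The waves with $\xi=-1$ are conjugate to those with $\xi=1$, so that $\cD_A=\{\re Dw_{1,v}(0):v\in\C\}$. We shall show that near $I$ this field of planes in $\cM$ is given by an equation
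\begin{equation}\label{eq:pfaff}
d\log\lambda=\omega.
\end{equation}
Here $\lambda$ is a smooth positive function, homogeneous of degree one, and $\omega$ is a smooth $1$-form on the two-dimensional space of rays, which we identify with $\cM_1$. This gives $\cM=\cD_A\oplus\R A$, and hence (i). For a smooth closed curve $\Gamma$ in $\cM_1$ near $I$, formula \eqref{eq:split} then provides $\gamma$ and $\phi_t$ as in \eqref{eq:path}. By \eqref{eq:pfaff} we have $\gamma=\omega(\Gamma')-(\log\lambda\circ\Gamma)'$, so that $\gamma$ is continuous and $\int_0^1\gamma\,dt=\int_\Gamma\omega$. By Stokes' theorem, (ii) follows once we know that $d\omega$ does not vanish identically in any neighbourhood of $I$. We write
\[
A=\begin{pmatrix}a&s\\0&b\end{pmatrix}.
\]

\smallskip
\emph{System {\rm(U)}.} Define $t_1,t_2$ by $q_j=a(\tau_j\cdot e_1)(1,t_j)$. These are coordinates on the space of rays, and at $I$ they equal $1/\sqrt3$ and $-\sqrt3$. By \eqref{eq:waveU},
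\[
\mu_j=\frac{-(p-2)t_j+i\sqrt{p-1}\,(1+t_j^2)}{1+(p-1)t_j^2},
\]
and $\cD_A$ consists of the vectors with $da=\re(iv)$ and $d(at_j)=\re(iv\mu_j)$. Eliminating $v$, we find the single condition that
\[
G(t_j)\,dt_j+(p-1)t_j\,d\log a,\qquad\text{where }G(t)=\frac{1+(p-1)t^2}{1+t^2},
\]
takes the same value for $j=1,2$. This is \eqref{eq:pfaff} with $\lambda=a$ and
\[
\omega=\frac{G(t_2)\,dt_2-G(t_1)\,dt_1}{(p-1)(t_1-t_2)},\qquad
d\omega=\frac{G(t_1)-G(t_2)}{(p-1)(t_1-t_2)^2}\,dt_1\wedge dt_2.
\]
For $p\ne2$ the function $G$ is strictly monotone in $|t|$, whence $d\omega\ne0$ at $I$.

\smallskip
\emph{System {\rm(C)}.} We use the complex coordinate $g=(a-is)/b$ on the space of rays. By homogeneity we may compute at a point where $b=1$, so that $\kappa=(p-2)/(1+|g|^2)$. Put
\[
c=\frac{p-2}p,\qquad m=\frac{\mu-i}{\mu+i}.
\]
Then $0<|c|<1$, and
\[
\frac\mu{\mu+i}=\frac{1+m}2,\qquad\frac{a+s\mu}{\mu+i}=\frac{\bar g-mg}{2i}.
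\]
After division by $(\mu+i)^2$, equation \eqref{eq:char} can be written as
\begin{equation}\label{eq:m}
\frac2c\,(1+|g|^2)\,m=\bar g^2-1+m^2(g^2-1).
\end{equation}
Denote the complex entries of $Dw(0)$ by $\dot a=iv$, $\dot s$ and $\dot b$. The first formula in \eqref{eq:waveC} says that
\[
\dot a+i\dot s=-\tfrac12(\bar g-mg)z,\qquad\dot b=-\tfrac12(1+m)z.
\]
The second one is $z/\kappa=\frac12g(\dot a+i\dot s)+\frac12\bar g(\dot a-i\dot s)+\dot b$, and so
\[
\bar g(\dot a-i\dot s)=\Big(\frac2\kappa+1+m+\frac{|g|^2-mg^2}2\Big)z.
\]
In particular $z=0$ only if $v=0$, and we may parametrise $\cD_A$ by $z\in\C$. For the vector $(da,ds,db)=\re(\dot a,\dot s,\dot b)$ we obtain
\[
dg=\tfrac12(\dot a-i\dot s)+\tfrac12\overline{(\dot a+i\dot s)}-g\re\dot b=Pz+Q\bar z,
\]
where
\[
P=\frac1{2\bar g}\Big[\frac{1+|g|^2}c+m\Big(1+\frac{|g|^2-g^2}2\Big)\Big],\qquad Q=\frac{\bar m(g+\bar g)}4.
\]
Moreover, $\re z=(p-2)\,d\log|A|$ and $2\,d\log b=-\re z-\re(mz)$. If we define $\lambda$ by $\lambda^p=b^2|A|^{p-2}$, it follows that
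\[
p\,d\log\lambda=-\re(mz).
\]
At $g=1$ we have $m=0$, $P=1/c$ and $Q=0$. Near this point $z$ is therefore a real linear function of $dg$, and \eqref{eq:pfaff} holds with $\omega=-p^{-1}\re(mz)$.

We finally expand in $u=g-1=u_1+iu_2$. By \eqref{eq:m},
\begin{gather*}
m=\frac c2\,\bar u\Big(1-\frac u2\Big)+O(|u|^3),\\
P=\frac1c\Big(1+\frac{u-\bar u}2+\frac{c^2}4\bar u\Big)+O(|u|^2),\qquad Q=\frac c4u+O(|u|^2).
\end{gather*}
Consequently
\[
z=c\Big(1-\frac{u-\bar u}2-\frac{c^2}4\bar u\Big)du-\frac{c^3}4u\,d\bar u+O(|u|^2)
\]
and
\[
\re(mz)=\frac{c^2}2\re\Big[\Big(\bar u-\Big(1+\frac{c^2}4\Big)|u|^2+\Big(\frac12-\frac{c^2}4\Big)\bar u^2\Big)du\Big]+O(|u|^3).
\]
Since $d\re(V\,du)=-2\im(V_{\bar u})\,du_1\wedge du_2$ for any smooth $V$, we arrive at
\[
d\omega=-\frac{c^2}p\Big[\Big(2-\frac{c^2}4\Big)u_2+O(|u|^2)\Big]du_1\wedge du_2.
\]
As $0<|c|<1$, this form does not vanish identically near $u=0$.
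\end{proof}

Theorem \ref{th:1} now follows from Proposition \ref{pr:steer} and Lemmas \ref{le:space} and \ref{le:plane}.

\begin{remark}
For $p=2$ we have $\cD_A=\{H\in\cM:H_{nn}=0\}$, and \eqref{eq:path} forces $\gamma=0$. For (U) one gets $\gamma=0$ for every $p$ if some $\tau_j$ equals $e_n$. This is the situation in the half-space theorem of \cite{MV}, and it is the reason for the oblique choice \eqref{eq:basis}.
\end{remark}

\begin{remark}
Our argument gives no explicit value of $\theta$. We do not know the optimal H\"older exponent of $K$-quasiconformal $p$-harmonic self-maps of $\BB^n$.
\end{remark}

\section{Proof of Theorems \ref{th:2} and \ref{th:3}: absolute continuity}\label{se:smirnov}

Let $f$ be as in Theorem \ref{th:3}, let $\Phi$ be a conformal map of the upper half-plane $\HH$ onto $\Omega$, and put $g=f^{-1}\circ\Phi:\HH\to\D$. By reflection $g$ extends to a quasiconformal map of the sphere, so it is quasisymmetric on bounded subsets of $\overline\HH$. Since $\partial\Omega$ is rectifiable, $\Phi$ maps null sets of $\R$ to sets of zero length, and $\Phi'$ has a finite nonzero nontangential limit almost everywhere \cite[Chapter 6]{Po}.

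Define a measure $\sigma$ on $\R$ and a locally finite measure $\mathfrak m$ on $\HH$ by
\[
\sigma(J)={\rm length}\;g(J),\qquad\mathfrak m(F)=\int_{g(F)}|Df|^p,
\]
and put
\[
a(x,y)=\frac{\sigma([x-y,x+y])}y,\qquad Q(x,y)=B(x+iy,y/6).
\]
We shall work in a fixed bounded part of $\overline\HH$. There $\sigma$ is doubling, by quasisymmetry. Implicit constants may depend on this part and on $g$, $p$ and $M$.

The idea is that the flux of $X_e$ through a piece of the boundary of size $y$ is comparable to $y\,a^{2-p}$, much as in the estimate of Eremenko and Lewis \cite{EL} for Riesz measures, while its $\sigma$-measure is $y\,a$. Both quantities are additive, and this prevents $a$ from tending to zero. As in \cite{K11,KS}, a single component of $f$, normal to the target boundary, controls the whole differential.

\begin{lemma}\label{le:whitney}
We have $\mathfrak m(Q(x,y))\approx|\Phi'(x+iy)|^p\,y^2\,a(x,y)^{2-p}$.
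\end{lemma}

\begin{proof}
Write $Q=Q(x,y)$, $d=y\,a(x,y)$ and $l=y|\Phi'(x+iy)|$. By quasisymmetry, the diameter of $g(2Q)$ and the distance from $g(Q)$ to $\partial g(2Q)$ are both comparable to $d$. By Koebe's theorem the oscillation of $f$ on $g(2Q)$ is $\lesssim l$. Take a cut-off function $\chi$ that is supported in $g(2Q)$, equals $1$ on $g(Q)$, and satisfies $|\nabla\chi|\lesssim1/d$. Testing $\dv X_e=0$ with $\chi^p\,e\cdot(f-\Phi(x+iy))$ and using \eqref{eq:flux} and H\"older's inequality, we get $\mathfrak m(Q)\lesssim l^pd^{2-p}$.

Conversely, $g(Q)$ contains a disc $D$ with centre $g(x+iy)$ and radius $\approx d$. By quasisymmetry and Koebe's theorem, $f(\frac12D)$ has diameter $\gtrsim l$. Each concentric circle in $D\setminus\frac12\overline D$ is mapped onto a curve surrounding this set. Hence $\int_D|Df|\gtrsim ld$, and H\"older's inequality gives $\mathfrak m(Q)\gtrsim l^pd^{2-p}$.
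\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
It suffices to prove that
\[
E_0=\{x\in\R:a(x,y)\to0\text{ as }y\to0\}
\]
has measure zero. Indeed, the absolutely continuous part of $\sigma$ then has a positive density almost everywhere, so that $g^{-1}$ maps null sets of $\T$ to null sets. Thus $f|_\T=\Phi\circ g^{-1}$ is a continuous function of bounded variation that maps null sets to sets of zero length. Such a function is absolutely continuous.

Assume that $|E_0|>0$, and put $\varepsilon=1/(20M^2)$. Composing $f$ and $\Phi$ with the same similarity changes neither $g$ nor the constant $M$. We may therefore assume that the nontangential limit of $\Phi'$ is within $\varepsilon/2$ of $1$ on a subset of $E_0$ of positive measure. By Egorov's theorem there are $R_0>0$ and a compact set $E\subset E_0$ with $|E|>0$ such that $a(\cdot,y)\to0$ uniformly on $E$, and $|\Phi'-1|<\varepsilon$ on the sawtooth region
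\[
S=\{x+iy\in\HH:\varepsilon\dist(x,E)\le y\le R_0\}.
\]

Define a vector field on $\HH$ by
\[
V=(D\Phi)^{-1}Z,\qquad Z=\frac{Df\,X_{e_2}}{|Df|^p}\circ g.
\]
If $\varphi$ is Lipschitz with compact support in $\HH$, then $\varphi\circ\Phi^{-1}\circ f$ belongs to $W^{1,p}$ and has compact support in $\D$. We may use it to test the equation $\dv X_{e_2}=0$. The chain rule applies, since $g$ preserves sets of zero area, and we obtain
\begin{equation}\label{eq:div}
\int V\cdot\nabla\varphi\,d\mathfrak m=0.
\end{equation}
By \eqref{eq:flux} we have $|Z|\le M$ and $Z\cdot e_2\ge1/M$. By the choice of $\varepsilon$ it follows that
\begin{equation}\label{eq:V}
V\cdot(s,1)\approx1\qquad\text{a.e. on }S,\quad\text{for all }|s|\le2\varepsilon.
\end{equation}

Let $x_0\in E$ be a density point of $E$, and let $0<4t<R<R_0/4$. When $p>2$ we fix $R$ and replace $E$ by $E\cap[x_0-R,x_0+R]$. Let $\vartheta(s)=\min\{1,(s-1)_+\}$, and put
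\[
\rho(x)=t+\varepsilon\dist(x,E),\qquad\chi(x,y)=1-\vartheta\Big(\frac{y+\varepsilon|x-x_0|}R\Big).
\]
The function $\varphi=\vartheta(y/\rho(x))\,\chi(x,y)$ has compact support in $S$. Its two factors vary in the layers
\[
U_1=\{\rho(x)<y<2\rho(x)\},\qquad U_2=\{R<y+\varepsilon|x-x_0|<2R\},
\]
where their gradients have the form $\rho^{-1}(s,1)$ and $-R^{-1}(s,1)$, respectively, with $|s|\le2\varepsilon$. Hence \eqref{eq:div} and \eqref{eq:V} give
\begin{equation}\label{eq:balance}
\int_{U_1}\frac\chi\rho\,d\mathfrak m\;\approx\;\frac1R\int_{U_2}\vartheta(y/\rho)\,d\mathfrak m,
\end{equation}
with constants independent of $t$ and $R$.

\smallskip
\emph{The case $p>2$.} At points of $U_2$ with $y>\rho(x)$ we have $y>\varepsilon(|x-x_0|-R)$, and so $2y>(1-\varepsilon)R$. These points lie in a compact subset of $\HH$ that does not depend on $t$. Thus the right side of \eqref{eq:balance} stays bounded as $t\to0$. On the other hand, for $x\in E$ the disc $Q(x,3t/2)$ lies in $U_1$, and on it $\chi=1$ and $\rho\approx t$. By Fubini's theorem and Lemma \ref{le:whitney}, the left side is
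\[
\gtrsim t^{-2}\int_E\mathfrak m\big(Q(x,3t/2)\big)\,dx\approx\int_Ea(x,3t/2)^{2-p}\,dx.
\]
This tends to infinity, a contradiction.

\smallskip
\emph{The case $p<2$.} The disc $Q(x_0,3R/2)$ lies in $U_2$, and $\vartheta(y/\rho)=1$ on it. So the right side of \eqref{eq:balance} is $\gtrsim R\,a(x_0,R)^{2-p}$. To estimate the left side, let $J=[x_0-3R/\varepsilon,x_0+3R/\varepsilon]$. For $x\in J$ we have $\rho(x)<4R$ and $x+i\rho(x)\in S$. The box
\[
T_x=\{x'+iy\in U_1:|x'-x|<\rho(x)\}
\]
lies within bounded hyperbolic distance of $x+i\rho(x)$. Hence Lemma \ref{le:whitney}, Koebe's theorem and the doubling property give $\mathfrak m(T_x)\lesssim\rho(x)^2a(x,\rho(x))^{2-p}$. A point $x'+iy\in U_1$ at which $\chi>0$ belongs to $T_x$ whenever $|x-x'|<\rho(x')/2$. All such $x$ lie in $J$ and satisfy $\rho(x)\approx\rho(x')$. By Fubini's theorem and \eqref{eq:balance},
\begin{equation}\label{eq:reverse}
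R\,a(x_0,R)^{2-p}\lesssim\int_J\frac{\mathfrak m(T_x)}{\rho(x)^2}\,dx\lesssim\int_Ja(x,\rho(x))^{2-p}\,dx.
\end{equation}
Since $\rho$ is $\varepsilon$-Lipschitz, another application of Fubini's theorem shows that
\[
\int_Ja(x,\rho(x))\,dx\lesssim\sigma(2J)\lesssim R\,a(x_0,R).
\]
In the last integral of \eqref{eq:reverse}, the part over $J\cap E$ tends to zero with $t$, because $\rho=t$ on $E$. To the part over $J\setminus E$ we apply H\"older's inequality. In the limit we obtain
\[
R\,a(x_0,R)^{2-p}\lesssim|J\setminus E|^{p-1}\big(R\,a(x_0,R)\big)^{2-p},
\]
that is, $R\lesssim|J\setminus E|$. For small $R$ this is impossible at the density point $x_0$. Hence $|E_0|=0$.

\smallskip
Finally, let $p=2$. Then every quasiconformal map satisfies \eqref{eq:flux} with $X_e=({\rm adj}\,Df)e$, since this field is divergence free and $X_e\cdot\nabla(e\cdot f)=\det Df$. The quasiconformal self-maps of $\D$ with singular boundary values found by Beurling and Ahlfors \cite{BA} therefore show that the statement fails for $p=2$.
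\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The case $p=2$ is known, see \cite{KMM} or \cite[Theorem 3]{KS}. For $p\ne2$ we check \eqref{eq:flux}. By quasiconformality $|\nabla(e\cdot f)|\approx|Df|$, uniformly in $e$. In case (C) we may thus take $X_e=|Df|^{p-2}\nabla(e\cdot f)$. In case (U) put $v_j=(e\cdot e_j)\nabla f^j$ and
\[
X_e=|v_1|^{p-2}v_1+|v_2|^{p-2}v_2.
\]
Both terms are divergence free, and $|X_e|\lesssim|Df|^{p-1}$. The standard monotonicity inequality for $v\mapsto|v|^{p-2}v$, applied to $v_1$ and $-v_2$, gives
\[
X_e\cdot(v_1+v_2)\gtrsim\big(|v_1|+|v_2|\big)^{p-2}|v_1+v_2|^2.
\]
Since $v_1+v_2=\nabla(e\cdot f)$, we have $|Df|\lesssim|v_1+v_2|\le|v_1|+|v_2|\le|Df|$. So the right side is comparable to $|Df|^p$, and Theorem \ref{th:3} applies.
\end{proof}

\begin{remark}
Theorem \ref{th:3} also covers the systems $\dv(|Df|^{p-2}\mathcal A\nabla f^j)=0$, where $p\ne2$ and $\mathcal A$ is any bounded, measurable and uniformly elliptic matrix field. We do not know whether, in the setting of Theorem \ref{th:2} with $p\neq2$, the inverse boundary map is also absolutely continuous.
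\end{remark}

\end{document}
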